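\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\EQ{E_{\mathbb Q}}
\def\one{\mathbf 1}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\eps{\varepsilon}

\begin{document}

\title{A necessary and sufficient condition for the quenched\\ invariance principle for stochastic heat equations\\ in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

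\noindent\textbf{Abstract} We consider the stochastic heat equation on the unit interval with a bounded random nonlinear term, stationary and ergodic under the addition of constants. For nonlinear terms made of the gradient of a bounded potential and a divergence-free field, L.~Xu proved a central limit theorem in $L^1$ with respect to the environment and asked whether it holds almost surely. We prove that it does, in functional form and for all initial conditions at once. We also remove the structural assumptions. For an arbitrary bounded measurable nonlinear term, a non-degenerate quenched invariance principle holds if and only if the environment process has an invariant density with zero mean drift whose marginal has an integrable reciprocal. This criterion is also equivalent to the $L^1$ central limit theorem, and it determines the limiting variance up to constants.

\section{Introduction and main result}

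Central limit theorems for diffusions in stationary ergodic environments are usually proved by observing the environment from the particle and approximating the displacement by a martingale. The method goes back to \cite{K85} and \cite{KV86}. It applies to non-reversible processes under a sector condition \cite{OS95,V95}, and \cite{KLO12} gives a full account. One normally needs to know an invariant measure in advance, and the convergence obtained is in probability with respect to the environment.

Xu carried this method over to the stochastic heat equation, first with a periodic gradient term \cite{X15} and then in random environment \cite{X18}. In \cite{X18} the nonlinear term is $DV+B$, where $V$ is a bounded stationary potential and $e^{-2V}B$ is divergence-free. The conclusion is a central limit theorem for $u(t)/\sqrt t$ in $L^1$ with respect to the environment. The quenched statement is left open in \cite[Remark 1.2]{X18}, and we know of no later work that settles it. In this article we prove the quenched invariance principle, and we characterize all bounded stationary nonlinear terms for which it holds with positive variance.

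The closest criteria in the literature concern random walks. For recurrent walks on $\mathbb Z$ with jumps in $\{-L,\dots,1\}$, Br\'emont \cite{B02} showed that the invariance principle is equivalent to the existence of both an invariant density and harmonic coordinates. For walks on a strip of finite width, Dolgopyat and Goldsheid characterized the existence of the invariant density \cite{DG19} and proved limit theorems in bounded potential; see \cite{DG20} and its references. Our equation may be pictured as a diffusion on a strip whose cross-section is infinite-dimensional and not compact. The products of finite random matrices on which these works rest are therefore not available. Instead we use a dimension-free Harnack inequality of Wang's type \cite{W97,ATW06} to show that the chain observed at integer times satisfies a sector condition with respect to every sufficiently integrable invariant measure with zero flux. No formula for that measure is needed.

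We now describe the model. Let $H=L^2[0,1]$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and let $E=C[0,1]$. Write each $z\in E$ as
$$z=x\one+y,\qquad x=\langle z,\one\rangle,\qquad y\in E^\circ=\{y\in E:\langle y,\one\rangle=0\},$$
where $\one$ is the constant function. Let $\gamma$ be the law on $E^\circ$ of a Brownian path minus its spatial mean, and let $\mu=dx\otimes\gamma$. Equivalently, $\mu$ is Wiener measure with Lebesgue-distributed starting point.

Let $(\Sigma,\bQ)$ be a standard Borel probability space with a measurable, measure-preserving and ergodic flow $\{\tau_c;c\in\bR\}$. The fields of \cite{X18} are realized on such a space in \cite[Sect.~2]{X18}. Our only standing assumption is the following. \vspace{0.5em}\\
\textbf{(S)} $U:\Sigma\times E\to H$ is measurable, $U(\sigma,z+c\one)=U(\tau_c\sigma,z)$, and $\|U\|\le K$ for some constant $K\ge1$. \vspace{0.5em}\\
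For $\sigma\in\Sigma$, $v\in E$ and a space--time white noise $\dot W$, consider
\begin{equation}\label{spde}
\left\{\begin{aligned}
&\partial_tu=\tfrac12\partial_\theta^2u-U(\sigma,u(t))+\dot W,&&t>0,\ \theta\in(0,1),\\
&\partial_\theta u(t,0)=\partial_\theta u(t,1)=0,\qquad u(0,\cdot)=v.
\end{aligned}\right.
\end{equation}
By Girsanov's theorem \cite{DZ14}, \eqref{spde} has a mild solution that is unique in law. It is a continuous strong Markov process in $E$, whose law we denote by $\bP_v^\sigma$. We write $u_t=u(t,\cdot)=X_t\one+Y_t$ with $Y_t\in E^\circ$.

The \emph{environment process} is the Markov process $\xi_t=(\tau_{X_t}\sigma,Y_t)$ on $\Xi=\Sigma\times E^\circ$. An \emph{invariant density} is a function $\rho\ge0$ on $\Xi$ such that $\pi=\rho\,\bQ\otimes\gamma$ is an invariant probability measure for $\xi_t$. Its \emph{marginal} and its \emph{mean drift} are
$$m(\sigma)=\int\rho(\sigma,y)\,\gamma(dy),\qquad \bar b=-\int\langle U(\sigma,y),\one\rangle\,\pi(d\sigma,dy).$$
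For $a\ge0$, the quenched invariance principle is the following statement, in which $w$ is a standard real Brownian motion. \vspace{0.5em}\\
\textbf{(IP$_a$)} For $\bQ$-almost all $\sigma$ and every $v\in E$, the law of $\{\eps u(t/\eps^2)\}_{t\ge0}$ under $\bP_v^\sigma$ converges weakly in $C([0,\infty);E)$ to that of $\{aw_t\one\}_{t\ge0}$ as $\eps\downarrow0$.

\begin{thm}\label{main}
Under \textbf{(S)} the following statements are equivalent.
\begin{enumerate}
\item[(a)] \textbf{(IP$_a$)} holds for some $a>0$.
\item[(b)] For some $a>0$, some $v\in E$ and all bounded continuous $f$ on $E$,
$$\lim_{t\to\infty}\EQ\left|\bE_v^\sigma f(u_t/\sqrt t)-\bE f(aw_1\one)\right|=0.$$
\item[(c)] For some $\eta>0$ and some $v\in E$,
$$\limsup_{t\to\infty}\EQ\Big[\bP_v^\sigma\big(\max_{s\le t}X_s\ge\eta\sqrt t\big)\,\bP_v^\sigma\big(\min_{s\le t}X_s\le-\eta\sqrt t\big)\Big]>0.$$
\item[(d)] There is an invariant density with $\bar b=0$ and $\EQ[1/m]<\infty$.
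\end{enumerate}
\end{thm}

Statement (b) is the conclusion of \cite{X18}. Statement (c) asks only that, along some sequence of times, the solution can travel a diffusive distance in either direction. The next theorem adds the size of the variance and the degenerate case. We write $A\asymp A'$ if $cA'\le A\le CA'$ with positive constants depending only on $K$, and we set $1/\infty=0$.

\begin{thm}\label{variance}
Assume \textbf{(S)}. If there is an invariant density with $\bar b=0$, then \textbf{(IP$_a$)} holds with $a^2\asymp1/\EQ[1/m]$.
\end{thm}

The criterion becomes explicit under the following assumption. A \emph{cylinder function} is a $C_b^\infty$ function of finitely many Fourier cosine coefficients of $z$. \vspace{0.5em}\\
\textbf{(D)} $U=DV+B$, where $V$ is measurable, $V(\sigma,\cdot)$ is Fr\'echet differentiable on $H$, both $DV$ and $B$ satisfy \textbf{(S)}, and for almost all $\sigma$
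\begin{equation}\label{divfree}
\int e^{-2V(\sigma,z)}\langle B(\sigma,z),Df(z)\rangle\,\mu(dz)=0
\end{equation}
for all cylinder functions $f$ such that $Df$ vanishes for large $|x|$. \vspace{0.5em}\\
Here $V$ itself need not be stationary. We call it stationary if $V(\sigma,z+c\one)=V(\tau_c\sigma,z)$ for all $z$ and $c$, on an invariant set of full measure.

\begin{cor}\label{gibbs}
Assume \textbf{(S)} and \textbf{(D)}.
\begin{enumerate}
\item[(i)] If $V$ is stationary, then \textbf{(IP$_a$)} holds with
$$a^2\asymp\big(\EQ e^{2V(\sigma,0)}\cdot\EQ e^{-2V(\sigma,0)}\big)^{-1}.$$
\item[(ii)] Statements (a)--(d) hold if and only if, after adding a function of $\sigma$ alone, $V$ is stationary and $\EQ e^{2|V(\sigma,0)|}<\infty$.
\end{enumerate}
\end{cor}

\begin{rem}
Under (A1)--(A4) of \cite{X18}, $V$ is stationary and bounded, and \eqref{divfree} follows by integrating (A4) over the value of $z(0)$. Hence (i) answers the question of \cite[Remark 1.2]{X18}. The bound $a^2\le1$ stated in \cite{X18} is not claimed here. It should be read for $B=0$: when $V=0$, the formula for $a^2$ given there equals $1$ plus the energy of the corrector. We do not treat unbounded nonlinear terms, or recentred fluctuations when $\bar b\neq0$.
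\end{rem}

Sect.~2 contains the estimates in a frozen environment, and Sect.~3 transfers them to the environment process. Theorem \ref{variance} is proved in Sect.~4. Theorem \ref{main} and Corollary \ref{gibbs} are proved in Sect.~5. We first give two examples.

\begin{eg}
Let $U(\sigma,z)(\theta)=f(\tau_{z(\theta)}\sigma,\theta)$, with $f$ bounded, measurable and continuous along the flow. Then \textbf{(D)} holds with $B=0$ and $V(\sigma,z)=\int_0^1\int_0^{z(\theta)}f(\tau_c\sigma,\theta)\,dc\,d\theta$. By Corollary \ref{gibbs}, the non-degenerate invariance principle holds if and only if
$$\int_0^c\!\int_0^1f(\tau_s\sigma,\theta)\,d\theta\,ds=\mathcal V(\tau_c\sigma)-\mathcal V(\sigma),\qquad c\in\bR,$$
for a function $\mathcal V$ with $\EQ e^{2|\mathcal V|}<\infty$.
\end{eg}

\begin{eg}
Let $\Sigma=\bR/\mathbb Z$, so that $U$ is any bounded measurable periodic term, not necessarily a gradient. The compactness argument in Step 1 of the proof of Proposition \ref{existence} gives a unique invariant density. If $\bar b=0$, then $m$ is bounded below by Lemmas \ref{basic}(i) and \ref{lift}. Hence (a) holds exactly when $\bar b=0$.
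\end{eg}

\section{The solution in a frozen environment}

In this section $U:E\to H$ is any measurable map with $\|U\|\le K$. Positive constants $c,C$ depend only on $K$ unless we say otherwise. Let $P_t$ be the transition semigroup and $P=P_1$. A superscript $0$ refers to the case $U=0$, for which $\mu$ is reversible.

Put $b=-\langle U,\one\rangle$ and $\beta_t=\langle W_t,\one\rangle$. Let $\alpha\approx4.93$ be the first nonzero Neumann eigenvalue of $-\frac12\partial_\theta^2$. The mild form of the equation started at $z$ gives
\begin{equation}\label{mild}
X_t=x+\int_0^tb(u_s)\,ds+\beta_t,\qquad\|Y_t\|\le e^{-\alpha t}\|y\|+K/\alpha+\|O_t\|.
\end{equation}
Here $O$ is the part of the stochastic convolution orthogonal to $\one$. It is independent of $\beta$, and the covariance of $O_t$ is dominated by that of $\gamma$, whose largest eigenvalue is $1/(2\alpha)$.

Set $\Psi(z)=e^{\|y\|^2}$ and $\Lambda=2K+1$. Since $3e^{-2\alpha}<\frac12$ and $3<\alpha$, \eqref{mild} yields
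\begin{equation}\label{moment}
\bE_z\big[e^{\Lambda|X_1-x|}\Psi(u_1)\big]\le C\Psi(z)^{1/2}.
\end{equation}
Consequently, if $\phi=\phi(x)>0$ and $\log\phi$ is $\Lambda$-Lipschitz, then
\begin{equation}\label{lyap}
P(\phi\Psi)\le\tfrac12\phi\Psi+C\phi.
\end{equation}
By \eqref{moment} and Jensen's inequality, $P^k\Psi\le C\Psi^{2^{-k}}$. An invariant probability measure $\nu$ therefore satisfies $\nu(\Psi\wedge L)\le\nu((C\Psi^{2^{-k}})\wedge L)$. Letting $k\to\infty$ and then $L\to\infty$ gives
\begin{equation}\label{probtail}
\nu(\Psi)\le C.
\end{equation}

The next lemma is proved by coupling and change of measure, as in \cite{ATW06}.

\begin{lem}\label{harnack}
Let $P$ and $P'$ correspond to two nonlinear terms $U$ and $U'$ bounded by $K$. For measurable $f\ge0$ and $z,z'\in E$,
$$(Pf(z))^2\le Ce^{2|x-x'|^2}\Psi(z)\Psi(z')\,P'(f^2)(z').$$
In particular, $P(z,\cdot)$ is equivalent to $\mu$ for every $z$, and so is every nonzero invariant measure.
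\end{lem}

\begin{proof}
Let $u'$ solve the equation with $U'$ from $z'$. Let $g_s$ be the solution of the linear heat equation started at $z-z'$, and put $\tilde u_s=u'_s+(1-s)g_s$. Then $\tilde u_0=z$ and $\tilde u_1=u_1'$. Moreover, $\tilde u$ solves the equation with $U$ and with the noise
$$dW_s+\big(U(\tilde u_s)-U'(u'_s)-g_s\big)ds.$$
The second moment of the Girsanov density that makes this noise white is at most
$$\exp\int_0^1(2K+\|g_s\|)^2ds\le\exp\big(8K^2+2|x-x'|^2+\|y-y'\|^2/\alpha\big).$$
The inequality follows from the Cauchy--Schwarz inequality. It shows that the kernels of all admissible nonlinear terms, from all starting points, have the same null sets. Since $\mu P^0=\mu$, these are the null sets of $\mu$.
\end{proof}

Let $\lambda$ be an invariant measure for $\{P_t\}$ that is finite on sets where $x$ is bounded. By It\^o's formula, $\int(\frac12\varphi''(x)+b\varphi'(x))\,d\lambda=0$ for $\varphi\in C_c^\infty(\bR)$. Hence there is a number $J$, the \emph{flux} of $\lambda$, such that
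\begin{equation}\label{flux}
\int\big(\tfrac12\psi'(x)+b\,\psi(x)\big)\,d\lambda=J\int_\bR\psi\,dx,\qquad\psi\in C_c^\infty(\bR).
\end{equation}

\begin{defn}
A nonzero invariant measure $\lambda$ is \emph{balanced} if $\int e^{-\Lambda|x|}\Psi\,d\lambda<\infty$ and its flux is zero.
\end{defn}

An invariant probability measure is balanced: use \eqref{probtail}, and let $\psi$ spread out in \eqref{flux}.

Fix $\ell\in[1,2]$, to be chosen in Sect.~3. Let $N(z)=\lfloor x/\ell\rfloor$, and call $S_n=\{N=n\}$ a \emph{slab}. For a balanced measure $\lambda$ put
$$m_n=\lambda(S_n),\qquad\Pi(dz,dz')=\lambda(dz)P(z,dz'),\qquad\nabla f(z,z')=f(z')-f(z).$$
Both marginals of $\Pi$ equal $\lambda$. Let $\Theta_j=1_{\{N\ge j\}}$.

\begin{lem}\label{basic}
Let $\lambda$ be balanced.
\begin{enumerate}
\item[(i)] The $x$-marginal of $\lambda$ has a positive density $m_\lambda$, and $\log m_\lambda$ is $2K$-Lipschitz.
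\item[(ii)] $\int_{S_n}\Psi\,d\lambda\le Cm_n$. Hence, for a constant $C_0$, the set $Q_n=S_n\cap\{\Psi\le C_0\}$ has mass at least $m_n/2$.
\item[(iii)] $\int\nabla\Theta_j\,d\Pi=0$, and $\Gamma_{jk}:=\int\nabla\Theta_j\nabla\Theta_k\,d\Pi\le C\sqrt{m_jm_k}\,e^{-|j-k|}$.
\item[(iv)] The density $\varrho=d\lambda/d\mu$ satisfies $\mu(S_n\cap\{\varrho>cm_n\})\ge\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{flux} with $J=0$, the distributional derivative of the marginal is the marginal multiplied by a function bounded by $2K$.

(ii) Integrate \eqref{lyap} with $\phi=e^{-\Lambda|x-n\ell|}$. Since $\lambda(\phi\Psi)$ is finite, we get $\lambda(\phi\Psi)\le C\lambda(\phi)$. By (i), $\lambda(\phi)\le Cm_n$.

(iii) By \eqref{mild}, a jump over $r$ slabs has probability at most $Ce^{-cr^2}$ from any starting point. A jump from $S_n$ that contributes to $\Gamma_{jk}$ has length at least $r=|n-j|\vee|n-k|$, and $r\ge|j-k|$. By (i), $m_n\le e^{4Kr}\sqrt{m_jm_k}$. Summation over $n$ gives the bound. If $\varphi'\in C_c^\infty(\bR)$, then It\^o's formula, invariance and $J=0$ give $\int\nabla\varphi\,d\Pi=0$. Let $\varphi$ tend to $\Theta_j$ and use the jump bound for domination.

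(iv) Let $A\subset S_n$ and $z\in Q_n$. The linear equation started from $\mu|_{S_n}$ has density at least $c$ on $S_n$ at time $1$. By Lemma \ref{harnack},
$$c\,\mu(A)\le\int_{S_n}P^0(z',A)\,\mu(dz')\le CP(z,A)^{1/2}.$$
Integrating the square over $z\in Q_n$ gives $\lambda(A)\ge cm_n\mu(A)^2$. For $A=S_n\cap\{\varrho\le\eps m_n\}$ this forces $\mu(A)\le\eps/c$, while $\mu(S_n)\ge1$.
\end{proof}

Let $\bar f_n$ be the $\lambda$-average of $f$ over $S_n$, and put
$$\bar f=\bar f_N,\qquad\tilde f=f-\bar f,\qquad\delta_nf=\bar f_n-\bar f_{n-1}.$$
Let $\cC$ be the class of bounded measurable functions that are constant on $\{x<-L\}$ and on $\{x>L\}$ for some $L$. Let $\cC_0$ be the subclass where both constants vanish. For $f\in\cC$ and $g\in\cC_0$ define
$$\cB(f,g)=\int g\,(f-Pf)\,d\lambda=-\int g(z)\nabla f\,d\Pi.$$
With $\|\cdot\|_\Pi$ the norm of $L^2(\Pi)$, we have $\cB(g,g)=\frac12\|\nabla g\|_\Pi^2$. The following Poincar\'e and sector inequalities are the key to the whole argument.

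\begin{prop}\label{sector}
Let $\lambda$ be balanced. For measurable $f$ with $\sup|f|/(1+|x|)<\infty$,
\begin{equation}\label{poincare}
\int_{S_n}\tilde f^2\,d\lambda+m_n(\delta_nf)^2\le C\int_{(S_{n-1}\cup S_n)\times E}(\nabla f)^2\,d\Pi.
\end{equation}
For $f\in\cC$ and $g\in\cC_0$,
\begin{gather}
\|\nabla\bar f\|_\Pi^2\le C\sum_nm_n(\delta_nf)^2,\label{upper}\\
|\cB(f,g)|\le C\|\nabla f\|_\Pi\|\nabla g\|_\Pi.\label{sec}
\end{gather}
\end{prop}

\begin{proof}
Put $e(z)=\int(\nabla f)^2P(z,dz')$. Choose $z_1\in Q_n$ with $e(z_1)\le2m_n^{-1}\int_{S_n}e\,d\lambda$. For $z\in S_{n-1}\cup S_n$, Lemma \ref{harnack} gives
\begin{align*}
|f(z)-f(z_1)|^2&\le2|f(z)-Pf(z)|^2+2|P(f-f(z_1))(z)|^2\\
&\le2e(z)+C\Psi(z)e(z_1).
\end{align*}
Integrating over the two slabs and using Lemma \ref{basic}(i) and (ii), we get \eqref{poincare}.

Since $\nabla\bar f=\sum_j\delta_jf\,\nabla\Theta_j$, \eqref{upper} follows from the bound on $\Gamma_{jk}$ and Schur's test.

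For \eqref{sec}, write $\cB(f,g)=\cB(f,\tilde g)+\cB(\tilde f,\bar g)+\cB(\bar f,\bar g)$. The first term is at most $\|\tilde g\|_{L^2(\lambda)}\|\nabla f\|_\Pi$ in absolute value. By invariance the second equals $\int\tilde f(z')\nabla\bar g\,d\Pi$, which is at most $\|\tilde f\|_{L^2(\lambda)}\|\nabla\bar g\|_\Pi$ in absolute value. Both are controlled by \eqref{poincare} and \eqref{upper}.

The third term is the finite sum $\sum_{j,k}\delta_jf\,\delta_kg\,\kappa_{jk}$, where $\kappa_{jk}=-\int\Theta_k(z)\nabla\Theta_j\,d\Pi$. If $k\ge j$, then
$$\kappa_{jk}=\Pi\big(N(z)\ge k,\ N(z')<j\big).$$
If $k<j$, we use $\int\nabla\Theta_j\,d\Pi=0$ and find
$$\kappa_{jk}=\int(1-\Theta_k(z))\nabla\Theta_j\,d\Pi=\Pi\big(N(z)<k,\ N(z')\ge j\big).$$
In both cases $0\le\kappa_{jk}\le\Gamma_{jk}$. Schur's test and \eqref{poincare} complete the proof.
\end{proof}

For an interval $I\subset\bR$ define its mass $M(I)=\int_Im_\lambda\,dx$ and its resistance $R(I)=\int_Idx/m_\lambda$. We next show that a crossing takes a time at least of the order of mass times resistance, from any given starting point.

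\begin{prop}\label{crossing}
Let $\lambda$ be balanced, $p>0$ and $t\ge1$. Let $z_0=x_0\one+y_0$, and let $x_0\le s_1<s_2<s_3$ with $s_2-s_1\ge4$ and $s_3-s_2\ge4$. If $\bP_{z_0}(\max_{s\le t}X_s\ge s_3)\ge p$, then
$$M([s_1,s_2])\,R([s_2,s_3])\le C(K,p,\|y_0\|)\,t.$$
The mirror-image statement holds for crossings to the left.
\end{prop}

\begin{proof}
The mirror image follows by considering $-u$. In this proof, constants may depend on $p$ and $\|y_0\|$. Let $i=\lfloor s_1/\ell\rfloor+1$, $j=\lfloor s_2/\ell\rfloor$ and $k=\lfloor s_3/\ell\rfloor$. By Lemma \ref{basic}(i), it suffices to prove $MR\le Ct$ for
$$M=\sum_{i\le n<j}m_n,\qquad R=\sum_{j<n\le k}1/m_n.$$
We may take $t$ to be an integer. Put $q_t(z)=\bP_z(N(u_n)\ge k\text{ for some integer }0\le n\le t)$. After touching a level, $X$ is above that level at the next integer time with probability at least $\bP(\beta_1\ge K)$. Hence $q_t(z_0)\ge p'$ for some $p'=p'(K,p)>0$.

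\emph{Step 1: $\int_{\{N<j\}}q_t^2\,d\lambda\le Ct/R$.} Kill the chain $\{u_n\}$ with probability $1/(t+1)$ at each visit to $\{N<j\}$. Let $h(z)$ be the probability that it enters $\{N\ge k\}$ before it is killed and before it enters $\{N<-L\}$. Then $h\in\cC$, and
$$Ph-h=t^{-1}1_{\{N<j\}}h\qquad\text{on }\{-L\le N<k\}.$$
Let $\psi$ be constant on slabs, equal to $0$ on $\{N\le j\}$ and to $1$ on $\{N\ge k\}$, with $\delta_n\psi=1/(Rm_n)$ for $j<n\le k$. By \eqref{upper}, $\|\nabla\psi\|_\Pi^2\le C/R$. For large $L$, the function $g=h-\psi$ is supported in $\{-L\le N<k\}$. Therefore $\cB(h,g)=-t^{-1}\int_{\{N<j\}}h^2\,d\lambda$, and \eqref{sec} gives
$$\tfrac12\|\nabla g\|_\Pi^2+\frac1t\int_{\{N<j\}}h^2\,d\lambda=-\cB(\psi,g)\le CR^{-1/2}\|\nabla g\|_\Pi.$$
Thus $\int_{\{N<j\}}h^2\,d\lambda\le Ct/R$. As $L\to\infty$, $h$ increases to a limit that is at least $(1+1/t)^{-t}q_t\ge q_t/e$.

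\emph{Step 2: the position at a passage time is tight.} Let $s>x_0$, let $T$ be the hitting time of $s$ by $X$, and put $T'=\lceil T\rceil$. For $\phi=e^{\Lambda(x-s)}$, \eqref{mild} gives $P\phi\ge e^{\Lambda^2/2-\Lambda K}\phi=e^{\Lambda/2}\phi$. By the strong Markov property at $T$, $\bE_{z_0}\phi(X_{T'\wedge l})\le C$ for every integer $l$. It follows that
$$(e^{\Lambda/2}-1)\,\bE_{z_0}\sum_{n<T'}\phi(X_n)\le C.$$
Now \eqref{lyap}, optional stopping and Fatou's lemma give
$$\bE_{z_0}[(\phi\Psi)(u_{T'});\,T<\infty]\le\Psi(z_0)+C.$$
Also $|X_{T'}-s|\le K+\max_{0\le r\le1}|\beta_{T+r}-\beta_T|$. Hence there is a constant $r_0$, independent of $s$, such that
$$\bP_{z_0}\big(T<\infty,\ \|u_{T'}-s\one\|>r_0\big)\le p'/2.$$

\emph{Step 3: conclusion.} Let $i\le n<j$ and $s=n\ell$. On the event defining $q_t(z_0)$, the chain enters $\{N\ge k\}$ no earlier than $T'$. By Step 2 and the Markov property at $T'$, there is $z'$ with $\|z'-s\one\|\le r_0$ and $q_t(z')\ge p'/2$. Then $Pq_t(z')\ge c$. Indeed, $Pq_t(z')\ge q_t(z')$ if $N(z')<k$, and $Pq_t(z')\ge\bP(\beta_1\ge K)$ otherwise. For $z\in Q_n$, Lemma \ref{harnack} now gives
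$$q_{t+1}(z)\ge P(q_t^2)(z)\ge c\,(Pq_t(z'))^2\ge c.$$
So $\int_{\{N<j\}}q_{t+1}^2\,d\lambda\ge cM$. Step 1, applied with $t+1$, finishes the proof.
\end{proof}

The last two lemmas of this section are needed only for Corollary \ref{gibbs}.

\begin{lem}\label{unique}
If $\lambda$ is balanced and $\sum_{n>0}1/m_n=\sum_{n<0}1/m_n=\infty$, then every $\sigma$-finite invariant measure is a multiple of $\lambda$.
\end{lem}

\begin{proof}
Let $A$ be a subset of a slab with $\mu(A)>0$. Let $h_L$ be the probability that the chain visits $A$ before $\{|N|\ge L\}$. As in Step 1 above, there are $\psi_L\in\cC_0$, equal to $1$ on that slab and to $0$ on $\{|N|\ge L\}$, with $\|\nabla\psi_L\|_\Pi\to0$. For $g=h_L-\psi_L$ we have $\cB(h_L,g)=0$, so \eqref{sec} gives $\|\nabla g\|_\Pi\le C\|\nabla\psi_L\|_\Pi$. Thus $h=\lim h_L$ satisfies $\nabla h=0$ $\Pi$-a.e. By Lemma \ref{harnack}, $h=1$ $\mu$-a.e.\ and $Ph\equiv1$. The chain is therefore Harris recurrent. Such a chain has only one $\sigma$-finite invariant measure up to a factor \cite[Theorem 10.0.1]{MT93}.
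\end{proof}

\begin{lem}\label{gibbsbalanced}
If $U=DV+B$ with $\|DV\|\le K$ and \eqref{divfree} holds, then $\lambda=e^{-2V}\mu$ is balanced.
\end{lem}

\begin{proof}
The integrability condition holds because $|V(z)-V(0)|\le K\|z\|$. The left side of \eqref{flux} vanishes, by integration by parts in $x$ and by \eqref{divfree} with $f$ a primitive of $\psi$. It remains to prove invariance.

Let $f$ be a cylinder function with compact support in its variables, and put $f_s=P_s^0f$. This is a cylinder function whose derivatives have Gaussian decay in $x$, so \eqref{divfree} applies to it after a cutoff. Gaussian integration by parts gives
$$\frac d{ds}\lambda(f_s)=\lambda(\langle DV,Df_s\rangle)=\lambda(\langle U,Df_s\rangle).$$
It\^o's formula gives $P_tf=f_t-\int_0^tP_s\langle U,Df_{t-s}\rangle\,ds$. Hence $\nu_t=\lambda P_t-\lambda$ satisfies
$$\nu_t(f)=-\int_0^t\nu_s(\langle U,Df_{t-s}\rangle)\,ds.$$
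Put $\phi=e^{-\Lambda|x|}$. If $|f|\le\phi$ and $r\le1$, the standard gradient bound for the linear equation gives $\|Df_r\|\le r^{-1/2}(P_r^0f^2)^{1/2}\le Cr^{-1/2}\phi$. Taking the supremum over $f$, we see that the finite quantity $n(t)=\sup_{s\le t}\int\phi\,d|\nu_s|$ satisfies $n(t)\le C\sqrt t\,n(t)$ for $t\le1$. So $\nu_t=0$ for small $t$, and then for all $t$.
\end{proof}

\section{The environment process}

We return to the random environment. For a measurable $\rho\ge0$ on $\Xi$, with marginal $m$, define
\begin{equation}\label{family}
\lambda^\sigma(dz)=\rho(\tau_x\sigma,y)\,dx\,\gamma(dy).
\end{equation}
The $x$-marginal of $\lambda^\sigma$ has density $m(\tau_x\sigma)$. The objects of Sect.~2 now depend on $\sigma$.

\begin{lem}\label{lift}
If $\rho$ is an invariant density, then for almost all $\sigma$ the measure $\lambda^\sigma$ is nonzero and invariant for $\{P_t^\sigma\}$. If moreover $\bar b=0$, it is balanced.
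\end{lem}

\begin{proof}
The set $\{\sigma:\lambda^\sigma\ne0\}$ is invariant and has positive measure, so it has full measure. The proof of \eqref{probtail} gives $\pi(\Psi)<\infty$. Thus $\EQ\int e^{-\Lambda|x|}\Psi\,d\lambda^\sigma<\infty$.

The bijection $(\sigma,z)\mapsto((\tau_x\sigma,y),x)$ sends $\bQ(d\sigma)\lambda^\sigma(dz)$ to $\pi\otimes dx$, and it sends $(\sigma,u_t)$ to $(\xi_t,X_t)$. The law of $(\xi_t,X_t-X_0)$ depends only on $\xi_0$, so $\pi\otimes dx$ is invariant for $(\xi_t,X_t)$. Hence, almost surely, $\lambda^\sigma P_t^\sigma=\lambda^\sigma$ for all rational $t$. This extends to all $t$ by path continuity and dominated convergence.

The flux of $\lambda^\sigma$ is invariant under the flow, so it is constant. Taking expectations in \eqref{flux} shows that it equals $\bar b$.
\end{proof}

The map $\tau_\ell$ is ergodic for all but countably many $\ell$, because the flow has only countably many eigenvalues. We fix such an $\ell\in[1,2]$.

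For the rest of this section, assume that $\lambda^\sigma$ is almost surely nonzero and invariant, and that $\EQ m<\infty$. Rescale $\rho$ so that $\EQ m_0=1$. Define a Markov chain and a probability measure on $\Sigma\times S_0$ by
$$\zeta_k=\big(\tau_{\ell N(u_k)}\sigma,\ u_k-\ell N(u_k)\one\big),\qquad\hat\pi(d\sigma,dz)=1_{S_0}(z)\lambda^\sigma(dz)\bQ(d\sigma).$$
We extend each function $\varphi$ on $\Sigma\times S_0$ to $\Sigma\times E$ by the rule $\varphi(\sigma,z+\ell\one)=\varphi(\tau_\ell\sigma,z)$. Functions of $(\sigma,z,z')$ are extended in the same way.

\begin{lem}\label{ergodic}
The measure $\hat\pi$ is invariant and ergodic for $\{\zeta_k\}$. If $\rho$ is a multiple of an invariant density, then for almost all $\sigma$ and all $v$ we have $X_t/t\to\bar b$, $\bP_v^\sigma$-almost surely.
\end{lem}

\begin{proof}
For bounded $\varphi$, the stationarity of $\bQ$ gives
$$\EQ\sum_n\int_{S_0\times S_n}\varphi(\sigma,z')\,d\Pi=\EQ\sum_n\int_{S_{-n}\times S_0}\varphi(\sigma,z')\,d\Pi=\hat\pi(\varphi).$$
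So $\hat\pi$ is invariant. If $\varphi(\zeta_1)=\varphi(\zeta_0)$ almost surely, then $\nabla\varphi=0$ $\Pi$-a.e. By Lemma \ref{harnack}, $\Pi$ is equivalent to $\mu\otimes\mu$. Thus $\varphi$ is a function of $\sigma$ alone. That function is $\tau_\ell$-invariant, hence constant.

Under $\hat\pi$ the variable $\xi_0$ has law $\pi$, so $X_1-X_0$ has mean $\bar b$. The ergodic theorem and \eqref{mild} give the last claim for $\mu$-almost all $v$. It extends to all $v$ because $P^\sigma(v,\cdot)\ll\mu$.
\end{proof}

Let $\cS$ be the space of bounded measurable functions on $\Sigma\times S_0$, and let
$$\cH=L^2\big(\hat\pi(d\sigma,dz)P^\sigma(z,dz')\big).$$
For $f\in\bR N+\cS$ and $g\in\cS$ put $\hat\cB(f,g)=-\langle g(\sigma,z),\nabla f\rangle_\cH$. By invariance, $\hat\cB(g,g)=\frac12\|\nabla g\|_\cH^2$.

\begin{prop}\label{stationary}
Suppose also that $\lambda^\sigma$ is almost surely balanced. For $f\in\bR N+\cS$ and $g\in\cS$,
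\begin{gather}
\hat\pi(\tilde f^2)+\EQ[m_0(\delta_0f)^2]\le C\|\nabla f\|_\cH^2,\label{spoincare}\\
\|\nabla\bar f\|_\cH^2\le C\EQ[m_0(\delta_0f)^2],\label{supper}\\
|\hat\cB(f,g)|\le C\|\nabla f\|_\cH\|\nabla g\|_\cH.\label{ssec}
\end{gather}
\end{prop}

\begin{proof}
The first inequality is the expectation of \eqref{poincare}. For the others, write $f=sN+\varphi$ and set
$$f^L=s\min(N^+,L)+\varphi1_{\{0\le N<L\}}\in\cC,\qquad g^L=g1_{\{0\le N<L\}}\in\cC_0.$$
The increments of $f^L$ and $g^L$ agree with those of $f$ and $g$ when both points lie in $\{0\le N<L\}$. They vanish when both points lie on the same side of this set. For the remaining pairs, $\nabla\Theta_0\ne0$ or $\nabla\Theta_L\ne0$, and all increments are $O(1+|\nabla N|)$. By stationarity, for every $j$,
$$\EQ\int(1+|\nabla N|)^2|\nabla\Theta_j|\,d\Pi=\big\langle(1+|\nabla N|)^2,|\nabla N|\big\rangle_\cH<\infty.$$
Therefore $\EQ\cB(f^L,g^L)=L\hat\cB(f,g)+O(1)$ and $\EQ\|\nabla f^L\|_\Pi^2=L\|\nabla f\|_\cH^2+O(1)$. The same holds for $g$ and $\bar f$. Similarly,
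$$\EQ\sum_nm_n(\delta_nf^L)^2=L\,\EQ[m_0(\delta_0f)^2]+O(1).$$
Take expectations in \eqref{upper} and \eqref{sec}, use the Cauchy--Schwarz inequality, divide by $L$, and let $L\to\infty$.
\end{proof}

\section{Invariance principle for $\eps u(t/\eps^2)$}

In view of Lemma \ref{lift}, Theorem \ref{variance} is a special case of the next proposition, which also allows $\EQ m=\infty$.

\begin{prop}\label{ip}
If the measures \eqref{family} are almost surely balanced, then \textbf{(IP$_a$)} holds with $a^2\asymp(\EQ m\cdot\EQ[1/m])^{-1}$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to $X$.} On functions orthogonal to $\one$, the norm of the heat semigroup from $H$ to $E$ is integrable over $(0,\infty)$. Hence $\|Y_t\|_\infty\le2\|v\|_\infty+C+\|O_t\|_\infty$. The variables $\max_{k\le t\le k+1}\|O_t\|_\infty$ have uniformly bounded fourth moments. By \eqref{mild} and the Borel--Cantelli lemma,
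\begin{equation}\label{reduction}
\max_{t\le k}\big\|u_t-\ell N(u_{\lfloor t\rfloor})\one\big\|_\infty=o(\sqrt k)\qquad\bP_v^\sigma\text{-a.s.},
\end{equation}
for all $\sigma$ and $v$.

\emph{Step 2: the degenerate case.} Suppose that $\EQ m\cdot\EQ[1/m]=\infty$. Both factors are positive. By the ergodic theorem, applied to truncations when a mean is infinite, almost surely
$$r^{-2}M([r,2r])\,R([2r,3r])\to\infty\qquad\text{as }r\to\infty.$$
The same holds on the negative half-line. Take $r=\eta\sqrt t$ in Proposition \ref{crossing}. For every $v$ and $\eta>0$, it follows that $\bP_v^\sigma(\max_{s\le t}|X_s|\ge3\eta\sqrt t)\to0$. With \eqref{reduction} this is \textbf{(IP$_0$)}.

From now on both means are finite. Rescale $\rho$ so that $\EQ m_0=1$. By Lemma \ref{basic}(i), $1/m_0\asymp\int_0^\ell dx/m(\tau_x\sigma)$, and so $\EQ[1/m_0]\asymp\EQ m\cdot\EQ[1/m]$.

\emph{Step 3: the martingale.} Let $\cG$ be the closure of $\{\nabla\varphi:\varphi\in\cS\}$ in $\cH$. By \eqref{ssec}, $\hat\cB(f,g)$ depends only on $(\nabla f,\nabla g)$. It extends to a bounded form on $(\bR\nabla N+\cG)\times\cG$, and $\hat\cB(G,G)=\frac12\|G\|_\cH^2$ on $\cG$. The Lax--Milgram lemma gives $G\in\cG$ such that $F=\nabla N+G$ satisfies $\hat\cB(F,G')=0$ for all $G'\in\cG$. In particular,
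$$\int F(\sigma,z,z')\,P^\sigma(z,dz')=0\qquad\hat\pi\text{-a.e.}$$
So $\cM_k=\sum_{j<k}F(\sigma,u_j,u_{j+1})$ is a martingale under $\bP_z^\sigma$, for $\hat\pi$-almost all $(\sigma,z)$.

By Lemma \ref{ergodic} and the ergodic theorem, the averages of its conditional variances converge almost surely to $\|F\|_\cH^2$. The same argument applied to $F^21_{\{|F|>L\}}$ gives the conditional Lindeberg condition. These are the hypotheses of the martingale functional central limit theorem \cite{H82}. Hence, for $\hat\pi$-almost all $(\sigma,z)$, the process $k^{-1/2}\cM_{\lfloor kt\rfloor}$ converges in law under $\bP_z^\sigma$ to $\|F\|_\cH\,w_t$.

\emph{Step 4: the variance.} For $G'\in\cG$,
$$\tfrac12\|G-G'\|_\cH^2=-\hat\cB(\nabla N+G',G-G')\le C\|\nabla N+G'\|_\cH\|G-G'\|_\cH.$$
So $\|F\|_\cH\asymp\inf_{G'\in\cG}\|\nabla N+G'\|_\cH$. By \eqref{spoincare} and \eqref{supper},
$$\|F\|_\cH^2\asymp\inf_{\varphi\in L^\infty(\bQ)}\EQ\big[m_0(1+\varphi-\varphi\circ\tau_{-\ell})^2\big].$$
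A function $h\in L^2(m_0\bQ)$ is orthogonal to all the differences $\varphi-\varphi\circ\tau_{-\ell}$ exactly when $m_0h$ is $\tau_\ell$-invariant. Their orthogonal complement is therefore spanned by $1/m_0$, and the infimum equals $1/\EQ[1/m_0]$. Thus $a=\ell\|F\|_\cH$ has the stated size.

\emph{Step 5: the corrector is negligible.} Choose $\varphi_i\in\cS$ with $\nabla\varphi_i\to G$ in $\cH$. By \eqref{spoincare}, $\tilde\varphi_i$ converges to some $\chi$ in $L^2(\hat\pi)$, and $\delta_0\varphi_i$ converges to some $\omega$ in $L^2(m_0\bQ)$. Since $\EQ[1/m_0]<\infty$, the second convergence also holds in $L^1(\bQ)$. In particular $\EQ\omega=0$.

Define $Z_n(\sigma)$ for $n\in\mathbb Z$ by $Z_0=0$ and $Z_n-Z_{n-1}=\omega(\tau_{n\ell}\sigma)$. Passing to an almost everywhere convergent subsequence, we find $G=\nabla(\chi+Z_N)$. For $u_0\in S_0$ this means that
$$\cM_k=N(u_k)+Z_{N(u_k)}+\chi(\zeta_k)-\chi(\zeta_0).$$
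By the ergodic theorem, $Z_n=o(|n|)$ as $|n|\to\infty$, for almost all $\sigma$. Since $\chi\in L^2(\hat\pi)$, stationarity and the Borel--Cantelli lemma give $\chi(\zeta_k)=o(\sqrt k)$ almost surely. For each $\eta\in(0,\frac12)$ we conclude that
$$\max_{j\le k}|N(u_j)-\cM_j|\le2\eta\max_{j\le k}|\cM_j|+o(\sqrt k)\qquad\text{a.s.}$$
Together with Step 3 and \eqref{reduction}, this proves the invariance principle for almost all $\sigma$ and $\mu$-almost all initial conditions. Finally, $P^\sigma(v,\cdot)\ll\mu$ for every $v$. The Markov property at time $1$ extends the result to all $v\in E$, with no further exceptional set of environments.
\end{proof}

\section{Necessity of the criterion}

The remaining task is to produce an invariant density from the weak hypothesis (c). We confine the solution far from the origin, which gives a balanced measure. Proposition \ref{crossing} then shows that this measure is spread out on the diffusive scale.

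\begin{prop}\label{existence}
If statement (c) of Theorem \ref{main} holds, then an invariant density exists.
\end{prop}

\begin{proof}
After a shift and a decrease of $\eta$, we may assume the following. First, $\langle v,\one\rangle=0$. Second, along a sequence $t\to\infty$, the set $\Sigma_t$ on which both probabilities in (c) are at least $\eta$ has $\bQ(\Sigma_t)\ge\eta$. Below, $t$ is a large member of this sequence, and constants may depend on $\eta$ and $v$.

\emph{Step 1: confinement.} Let $U^*=U$ for $|x|\le t^2$, and $U^*=\operatorname{sgn}(x)\one$ otherwise. A star will refer to this equation. By It\^o's formula for $\cosh X_s$ and by \eqref{mild}, the laws of $\|u_s\|$, $s\ge0$, are tight. By Lemma \ref{harnack},
$$P^*_{s+1}(0,A)\le\bP^*_0(\|u_s\|>r)+C_rP^*(0,A)^{1/2}.$$
The time averages of $P_{s+1}^*(0,\cdot)$ are therefore uniformly absolutely continuous with respect to $P^*(0,\cdot)$. By the Dunford--Pettis theorem they have setwise limit points, and these are invariant probability measures. There is only one, since all nonzero invariant measures are equivalent. In particular it depends measurably on $\sigma$. It is balanced for the starred equation. Let $\lambda_*^\sigma=\varrho^\sigma\mu$ be a multiple of it, to be normalized below.

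\emph{Step 2: the measure is spread out.} Let $n=\lceil2/\eta\rceil$, and consider the $n$ translates of $\Sigma_t$ by $i\eta\sqrt t/n$, $0\le i<n$. Their measures add up to at least $2$. So two of them overlap in measure at least $n^{-2}$. Hence there is a deterministic $L\in[\eta\sqrt t/n,\eta\sqrt t]$ such that
$$\Sigma_t'=\{\sigma\in\Sigma_t:\tau_L\sigma\in\Sigma_t\}\quad\text{satisfies}\quad\bQ(\Sigma_t')\ge n^{-2}.$$
Let $\sigma\in\Sigma'_t$. From $v$, the process $X$ reaches $L$ by time $t$ with probability at least $\eta$. From $v+L\one$, it reaches $0$ by time $t$ with probability at least $\eta$. The same is true for the starred equation with $\eta/2$, because the probability of leaving $[-t^2,t^2]$ by time $t$ tends to zero uniformly.

Apply Proposition \ref{crossing} to $\lambda_*^\sigma$ in both directions, with $I=[0,L/2]$ and $I'=[L/2,L]$. This gives $M(I)R(I')\le Ct$ and $M(I')R(I)\le Ct$. By the Cauchy--Schwarz inequality, $M(I')R(I')\ge L^2/4$. Therefore $M(I)R(I)\le CL^2$.

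Normalize $\lambda_*^\sigma$ by $M(I)=L$, so that $R(I)\le CL$. By Markov's inequality, the marginal density is at least $c$ on three quarters of $I$. Hence at least $cL$ slabs inside $\{L/8\le x\le3L/8\}$ have mass at least $c$. Let $\kappa:\bR\to[0,1]$ be $8/L$-Lipschitz, supported in $I$, and equal to $1$ on $[L/8,3L/8]$. By Lemma \ref{basic}(iv),
\begin{equation}\label{spread}
\int\kappa(x)\min(\varrho^\sigma,1)\,d\mu\ge cL,\qquad\sigma\in\Sigma'_t.
\end{equation}

\emph{Step 3: almost invariant densities.} Let $\pi_t$ be the image of the measure
$$L^{-1}1_{\Sigma'_t}(\sigma)\,\kappa(x)\,\lambda_*^\sigma(dz)\,\bQ(d\sigma)$$
under $(\sigma,z)\mapsto(\tau_x\sigma,y)$. Its mass is at most $1$. Its density with respect to $\bQ\otimes\gamma$ is
$$\rho_t(\sigma,y)=\frac1L\int1_{\Sigma'_t}(\tau_{-x}\sigma)\,\kappa(x)\,\varrho^{\tau_{-x}\sigma}(x\one+y)\,dx.$$
Replacing $\varrho$ by $\min(\varrho,1)$ in this formula gives a lower bound for $\min(\rho_t,1)$. So \eqref{spread} implies
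\begin{equation}\label{nonzero}
\int\min(\rho_t,1)\,d(\bQ\otimes\gamma)\ge c.
\end{equation}

Let $\cP_s$ be the semigroup of $\xi$, and fix $s>0$. For a measurable $f$ on $\Xi$ with $|f|\le1$, put $f^\sigma(z)=f(\tau_x\sigma,y)$. Then
$$\pi_t(\cP_sf-f)=\frac1L\,\EQ\Big[1_{\Sigma'_t}\int\kappa\,(P^\sigma_sf^\sigma-f^\sigma)\,d\lambda_*^\sigma\Big].$$
Replacing $P_s^\sigma$ by $P_s^*$ causes an error $o(1)$ as $t\to\infty$, uniformly in $f$. Write $\bE^*$ for integration over the starred process with initial measure $\lambda_*^\sigma$. Using invariance twice, and then \eqref{mild}, we get
\begin{align*}
\Big|\int\kappa\,(P_s^*f^\sigma-f^\sigma)\,d\lambda_*^\sigma\Big|&\le\bE^*|\kappa(X_0)-\kappa(X_s)|=2\bE^*\big(\kappa(X_0)-\kappa(X_s)\big)^+\\
&\le2M(I)\,\frac8L\,(Ks+\sqrt s)=16(Ks+\sqrt s).
\end{align*}
Hence $\pi_t\cP_s-\pi_t\to0$ in total variation, for every $s$.

\emph{Step 4: the limit.} By Koml\'os's theorem \cite{K67}, a sequence bounded in $L^1$ has a subsequence whose arithmetic means converge almost everywhere to an integrable function. Let $\bar\rho_j\to\rho$ be such means of the $\rho_t$. By concavity and bounded convergence, \eqref{nonzero} holds for $\rho$. So $\rho\neq0$.

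The measure $\bQ\otimes\gamma$ is invariant for $\xi$ when $U=0$. By Girsanov's theorem, $\cP_s$ therefore acts on densities as a positive operator $\cP_s^\dagger$ that preserves integrals. By Step 3, $\cP_s^\dagger\bar\rho_j-\bar\rho_j\to0$ in $L^1$, and thus almost everywhere along a subsequence. Fatou's lemma gives $\cP_s^\dagger\rho\le\rho$. The two sides have the same integral, so they are equal. After normalization, $\rho$ is an invariant density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (d) implies (a) by Theorem \ref{variance}, and (a) implies (b) by bounded convergence. Applying (b) to functions of $\langle z,\one\rangle$ gives (c).

Assume (c), and let $\rho$ be the invariant density of Proposition \ref{existence}. If $\bar b>0$, then $\inf_sX_s>-\infty$ almost surely by Lemma \ref{ergodic}, which contradicts (c). The case $\bar b<0$ is excluded in the same way. So $\bar b=0$, and Theorem \ref{variance} applies. If $\EQ[1/m]$ were infinite, \textbf{(IP$_0$)} would hold, which again contradicts (c). This proves (d).
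\end{proof}

\begin{proof}[Proof of Corollary \ref{gibbs}]
By Lemma \ref{gibbsbalanced}, the measure $e^{-2V(\sigma,\cdot)}\mu$ is balanced for almost all $\sigma$. If $V$ is stationary, this measure has the form \eqref{family} with $\rho=e^{-2V}$. Moreover $m(\sigma)\asymp e^{-2V(\sigma,0)}$, because $|V(\sigma,y)-V(\sigma,0)|\le K\|y\|$. Proposition \ref{ip} gives (i), and with it the sufficiency in (ii).

Conversely, assume (d), and define $\lambda^\sigma$ by \eqref{family}. By Lemma \ref{lift} and the ergodic theorem, Lemma \ref{unique} applies to $\lambda^\sigma$. Thus $e^{-2V(\sigma,\cdot)}\mu$ is a multiple of $\lambda^\sigma$ for almost all $\sigma$. The set of such $\sigma$ is invariant, because $DV$ is stationary. On this set, add a function of $\sigma$ to $V$ so that the two measures coincide. Then $e^{-2V(\sigma,z)}=\rho(\tau_x\sigma,y)$ for $\mu$-almost all $z$. Since $V(\sigma,\cdot)$ is continuous and $\mu$ has full support, $V$ is stationary. Finally, $m\asymp e^{-2V(\sigma,0)}$ and both $m$ and $1/m$ are integrable, so $\EQ e^{2|V(\sigma,0)|}<\infty$.
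\end{proof}

\end{document}
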